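\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vc}[1]{{\bm #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dk}{\,{\rm d}k}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ls}{\lesssim}
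\newcommand{\la}{\lessapprox}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title{On the escape of a self--gravitating atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier--Poisson system for a radiating gas of finite mass outside a rigid core, with positive far field temperature. If the heating by the core fades out in time, gravitation never retains the gas. For large times, every weak solution is at most as concentrated as the Barenblatt solution of a porous medium equation, whose coefficient is explicit and independent of gravitation and viscosity. No smallness or symmetry is assumed. The bound is optimal: in the whole space, the density converges to this Barenblatt solution in $L^1$ if gravitation is absent or the density is radial.
\end{abstract}

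\tableofcontents

\section{Introduction}

Can a star keep its atmosphere? Chaudhuri, Feireisl, Zatorska, and Zegarli\'nski \cite{CFZZ} model the atmosphere as a viscous, heat conducting, radiating gas of finite mass surrounding a rigid core of arbitrary shape, with a temperature $\vt_\infty>0$ prescribed at infinity. They construct weak solutions of the resulting Navier--Stokes--Fourier--Poisson (NSFP) system for large data, and point out that only gravitation opposes the thermal expansion of the gas. Our aim is to decide which of the two prevails in the long run.

It has been known since Parker's work on the solar wind \cite{Par} that a \emph{static} atmosphere with positive far field temperature cannot have vanishing pressure at infinity. This does not settle the dynamical problem. The ballistic (free) energy is unbounded from below, so the energy method gives no finite bound on the total dissipation. Moreover, a self--gravitating gas could form clumps which wander off, or which dissolve and form again.

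The closest result known to us is due to Chiodaroli and Feireisl \cite{ChiFei}. They work in $\R^3$ \emph{without gravitation}, with a cubic heat conductivity and an optional radiative heat source. They show that the density tends to zero in the sense of ergodic averages, with no rate. For isentropic flows, where a non--negative Lyapunov function is available, see Feireisl and Petzeltov\'a \cite{FP}.

We show that the whole atmosphere escapes, whatever the mass of the gas, the mass and shape of the core, and the initial state. The heating by the core may be arbitrarily strong and long, but it must fade out in the sense of \eqref{heat} below. The conclusion holds at every large time, and it comes with the sharp rate and the sharp constant. The escape is governed by the porous medium equation
\begin{equation}\label{PME}
\partial_t\vr=d\Div(\vr\nabla\vr),\qquad d=\frac{9\,P'(0)\,\kappa(\vt_\infty)}{16\,a^2\,\vt_\infty^6},
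\end{equation}
where $P'(0)$ is the gas constant, $\kappa$ the heat conductivity, and $a$ the radiation constant.

The formal reason is as follows. In a rarefied gas, the molecular pressure is balanced by a deficit of radiation pressure, and the radiation entropy carried by the flow is supplied by conduction:
\[
P'(0)\vt_\infty\vr+\tfrac{4a}{3}\vt_\infty^3(\vt-\vt_\infty)\approx0,\qquad
\tfrac{4a}{3}\vt_\infty^4\Div\vu\approx\kappa(\vt_\infty)\Delta\vt .
\]
This suggests Darcy's law $\vu\approx-d\nabla\vr$. Barenblatt asymptotics are well known for the Euler system with friction \cite{Liu,HPW}, and the porous medium equation also arises from density dependent viscosities \cite{HZ}. Neither mechanism is present here.

The proof has three parts. First, we prove a quantitative version of Parker's obstruction for weak solutions, by estimating the logarithm of the averaged pressure in the spirit of Moser \cite{Mos}. Second, we couple the momentum equation with the entropy inequality, using test functions modelled on those of Lions \cite{Lions}. This shows that the density almost satisfies the dissipation inequalities of a Brinkman flow; see \cite{ES,DJK} for such flows and their Darcy limit. Third, we adapt the comparison of concentrations of Talenti \cite{Tal} and V\'azquez \cite{Vaz} to a setting where only these inequalities, and no limit equation, are available.

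\subsection{Field equations}

The density $\vr$, the velocity $\vu$, and the temperature $\vt$ satisfy
\begin{align}
&\partial_t\vr+\Div(\vr\vu)=0,\label{NS1}\\
&\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\mathbb S+\vr\nabla G,\label{NS2}\\
&\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\vc q}{\vt}=\frac1\vt\Big(\mathbb S:\nabla\vu-\frac{\vc q\cdot\nabla\vt}{\vt}\Big),\label{NS3}
\end{align}
where
\[
\mathbb S=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vc q=-\kappa(\vt)\nabla\vt .
\]
The gravitational potential is
\[
G=\mathfrak g\,|x|^{-1}*(\vr+\overline\vr),\qquad \mathfrak g\ge0,
\]
where $\overline\vr\geq0$ is the bounded, time independent density of the core. We extend $\vr$ and $\vu$ by zero to the core.

\subsection{Fluid domain and the boundary conditions}

The set $\Omega$ is either $\R^3$ or a connected exterior domain with $C^2$ boundary. We fix $r$ such that the core $\R^3\setminus\Omega$ lies in the ball $B(0,r/2)$. We require
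\[
\vu|_{\partial\Omega}=0,\quad \vt|_{\partial\Omega}=\vt_B,\quad (\vu,\vt)\to(0,\vt_\infty)\ \text{as } |x|\to\infty,\quad \int_\Omega\vr\dx=m_0\in(0,\infty).
\]
Here $\vt_B\in C^1([0,T]\times\R^3)$ equals $\vt_\infty$ for $|x|>r$, and $\vt_B\equiv\vt_\infty$ if $\Omega=\R^3$. With $h(t)=\|\vt_B(t,\cdot)-\vt_\infty\|_{C^1}$, we assume
\begin{equation}\label{heat}
\vt_B\ge\frac1{L},\qquad \sup_{[0,T]}h+\int_0^T\big(h^2+\|\partial_t\vt_B\|_{L^\infty}\big)\dt\le L,
\end{equation}
where $L$ is arbitrarily large but independent of $T$. For example, $\vt_B=\vt_\infty+(1+t)^{-\alpha}f(x)$ is allowed for any $\alpha>1/2$ and any smooth $f\geq0$ supported in $B(0,r)$.

\subsection{Constitutive relations}\label{cr}

The hypotheses below are all satisfied in the setting of \cite{CFZZ}.

\subsubsection{Equations of state}

With $Z=\vr\vt^{-3/2}$ and $a>0$, the pressure, internal energy, and entropy are
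\[
p=p_m+\frac a3\vt^4,\qquad \vr e=\frac32p_m+a\vt^4,\qquad \vr s=\vr s_m+\frac{4a}3\vt^3,
\]
where $p_m=\vt^{5/2}P(Z)$ and $s_m=\mathcal S(Z)$. We suppose $P\in C^2[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\[
0<-Z\mathcal S'(Z)=\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z}\le C,\qquad
\lim_{Z\to\infty}\mathcal S(Z)=0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0 .
\]

\subsubsection{Transport coefficients}

The functions $\mu,\eta,\kappa$ are of class $C^1$ and, for some $\beta>6$ and $c, C>0$,
\[
c(1+\vt)\le\mu\le C(1+\vt),\qquad 0\le\eta\le C(1+\vt),\qquad c(1+\vt^\beta)\le\kappa\le C(1+\vt^\beta).
\]

Weak solutions are recalled in Section \ref{W}, and the two theorems are stated in Section \ref{M}. Their proofs occupy Sections \ref{P} and \ref{B}.

\section{Weak formulation}\label{W}

\subsection{Initial data}

As in \cite{CFZZ}, we take
\[
0\le\vr_0\in L^1\cap L^{5/3},\quad \vr_0\log\vr_0,\ \vr_0|\vu_0|^2\in L^1,\quad 0<\vt_0\in L^\infty,\quad \vt_0-\vt_\infty\in L^2 .
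\]
By \emph{the data} we mean these functions, the constitutive relations, and $\Omega,\overline\vr,\mathfrak g,\vt_\infty,r,L$.

\subsection{Weak solutions}

Set
\begin{align*}
\cE(t)&=\int_\Omega\big(\vr|\vu|^2+\vr^{5/3}+|\vt-\vt_\infty|^2+|\vt-\vt_\infty|^4\big)\dx,\\
\cD(t)&=\int_\Omega\big(|\nabla\vu|^2+|\nabla\log\vt|^2+|\nabla\vt^{\beta/2}|^2\big)\dx,\\
\mathcal W(t)&=\mathfrak g\int_\Omega\vr\,\Big(|x|^{-1}*\big(\tfrac12\vr+\overline\vr\big)\Big)\dx .
\end{align*}

\begin{Definition}[{\bf Weak solution}]\label{DW}
A trio $(\vr,\vt,\vu)$ with $\vr\geq0$, $\vt>0$ is a weak solution on $(0,T)$ if the following holds.
\begin{enumerate}
\item $\vr\in C([0,T];L^1)$ has mass $m_0$, $\vu\in L^2(0,T;D^{1,2}_0(\Omega))$, $\vt-\vt_B\in L^2(0,T;W^{1,2}_0(\Omega))$, $\cE\in L^\infty(0,T)$, and $\cD\in L^1(0,T)$.
\item $\vr(0)=\vr_0$, and both \eqref{NS1} and
\begin{equation}\label{ren}
\partial_tH(\vr)+\Div(H(\vr)\vu)+\big(\vr H'(\vr)-H(\vr)\big)\Div\vu=0
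\end{equation}
hold in the sense of distributions in $(0,T)\times\R^3$, for all $H\in C^1[0,\infty)$ with $H'\in C_c[0,\infty)$.
\item Equation \eqref{NS2}, and \eqref{NS3} with $\ge$ in place of $=$, hold weakly with their initial conditions, for test functions in $C^1_c([0,T)\times\Omega)$.
\item For every $\tvt>0$ with $\tvt-\vt_\infty\in C^1_c([0,T]\times\overline\Omega)$ and $\tvt|_{\partial\Omega}=\vt_B$, and for a.a. $\tau$,
\begin{align}
&\Big[\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e-\tvt\vr s+\frac a3\vt_\infty^4\Big)\dx-\mathcal W\Big]_0^\tau
+\int_0^\tau\!\!\int_\Omega\frac{\tvt}{\vt}\Big(\mathbb S:\nabla\vu-\frac{\vc q\cdot\nabla\vt}\vt\Big)\dx\dt\nonumber\\
&\qquad\le-\int_0^\tau\!\!\int_\Omega\Big(\vr s\,(\partial_t\tvt+\vu\cdot\nabla\tvt)+\frac{\vc q}{\vt}\cdot\nabla\tvt\Big)\dx\dt .\label{bal}
\end{align}
\end{enumerate}
\end{Definition}

This is the class of \cite{CFZZ}. The work of gravitation $\int_0^\tau\int\vr\vu\cdot\nabla G$ is understood as the increment of $\mathcal W$, as is usual for self--gravitating fluids, cf.\ \cite{DFPS}. By \cite[Theorem 3.1]{CFZZ}, weak solutions exist for every $T$ if $\partial\Omega$ and $\vt_B$ have H\"older continuous second derivatives and $\vt_B>\vt_\infty$ on $\partial\Omega$. The construction by invading domains also applies in $\R^3$, cf.\ \cite{ChiFei}. We use only the properties listed in Definition \ref{DW}.

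\section{Main results}\label{M}

The Barenblatt solution of \eqref{PME} with mass $m_0$ is
\[
\cB(t,x)=\Big(k_*t^{-3/5}-\frac{|x|^2}{10\,d\,t}\Big)^+,\qquad k_*=\Big(\frac{15m_0}{8\pi}\Big)^{2/5}(10d)^{-3/5}.
\]

\subsection{Escape of the atmosphere}

\begin{mdframed}
\begin{Theorem}[{\bf Escape of the atmosphere}]\label{T1}
Assume \eqref{heat} and the hypotheses of Section \ref{cr}. There are a constant $C$ and a bounded function $\omega$, with $\omega(T)\to0$ as $T\to\infty$, which depend only on the data and have the following property. Every weak solution on $(0,T)$, $T\ge2$, satisfies
\begin{equation}\label{M1}
\int_\Omega\big(\vr(T,x)-k\big)^+\dx\le\int_{\R^3}\big(\cB(T,x)-k\big)^+\dx+\omega(T)\quad\text{for all }k\ge0 .
\end{equation}
Moreover,
\begin{gather}
\int_E\vr(T,x)\dx\le 8T^{-5/9}|E|+CT^{-1/40}\quad\text{for all measurable }E\subset\Omega,\label{M2}\\
\int_0^T\big(\|\nabla\vu\|_{L^2}^2+\|\vt-\vt_\infty\|_{L^6}^2\big)\dt\le C\log T .\label{M3}
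\end{gather}
\end{Theorem}
\end{mdframed}

By \eqref{M1}, the density is at most $k_*T^{-3/5}$ up to a remainder of vanishing mass. Hence the mass in any ball of radius $o(T^{1/5})$ tends to zero, wherever its centre lies. The gas stays neither near the core nor in a moving clump.

\subsection{Convergence to the Barenblatt solution}

\begin{mdframed}
\begin{Theorem}[{\bf Barenblatt asymptotics}]\label{T2}
In addition, let $\Omega=\R^3$. There is a function $\omega_1$, depending only on the data and with $\omega_1(T)\to0$ as $T\to\infty$, such that
\[
\|\vr(T,\cdot)-\cB(T,\cdot)\|_{L^1(\R^3)}\le\omega_1(T)
\]
holds for every weak solution on $(0,T)$ if $\mathfrak g=0$, and for every weak solution with radially symmetric density if $\mathfrak g>0$.
\end{Theorem}
\end{mdframed}

The case $\mathfrak g=0$ already shows that \eqref{M1} fails if $d$ is replaced by a larger number. The construction of symmetric solutions is not discussed here.

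\begin{Remark}
Permanent heating is covered on finite time intervals only. If $\vt_B$ is independent of time and $h$ is small, then \eqref{heat} holds up to $T=h^{-2}$ with $L$ independent of $h$. By \eqref{M2}, at that time every ball of radius $h^{-1/3}$ contains mass $O(h^{1/20})$. We make no claim about later times.
\end{Remark}

\section{Proof of Theorem \ref{T1}}\label{P}

We may assume that $T$ is large. Measuring the temperature in units of $\vt_\infty$ replaces $P'(0),\kappa,a$ by $\vt_\infty P'(0),\vt_\infty\kappa,\vt_\infty^4a$, so we may also assume $\vt_\infty=1$. Put
\[
\Theta=\vt-1,\quad b=\frac{4a}3,\quad\kappa_1=\kappa(1),\quad\nu=\frac43\mu(1)+\eta(1),\quad\lambda^2=\frac{\kappa_1\nu}{b^2},\quad R=T^{1/5},
\]
so that $d=P'(0)\lambda^2/\nu$. We write $X\ls Y$ if $X\le CY$ with $C$ independent of $T$ and of the solution. We write
\[
X\la Y\quad\text{if}\quad X\le C_\alpha T^\alpha Y\ \text{ for every }\alpha>0,
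\]
with the same convention for $C_\alpha$. Finally, $\|\cdot\|_q$ is the norm of $L^q$ in space, and $d_\Omega$ is the distance to the core.

\subsection{Uniform bounds}

\subsubsection{Structural bounds}

The hypotheses of Section \ref{cr} imply that $P'(Z)$ is comparable to $1+Z^{2/3}$, and that
\[
0\le\mathcal S(Z)\ls1+\log^+(1/Z),\quad |\partial_\vt p_m|\ls\vr,\quad 0<\vt\,\partial_\vt s_m\ls1,\quad 0\le\vr s\ls1+\vr+\vt^3 .
\]
We use Sobolev's inequality in the following form, see \cite[Theorem II.6.1]{Gal}. If $1\le q<3$ and $\nabla f\in L^q(\Omega)$, then $\|f-f_\infty\|_{3q/(3-q)}\ls\|\nabla f\|_q$ for some constant $f_\infty$. Let
\[
\zeta=|\log\vt|+|\vt^{\beta/2}-1|,\quad\text{so that}\quad |\Theta|+|\Theta|^3\ls\zeta .
\]
Since $\Theta\in L^2$, we get
\begin{equation}\label{sob}
\|\vu\|_6^2+\|\zeta\|_6^2+\|\nabla\Theta\|_2^2\ls\cD .
\end{equation}
Let $\mathbb S_1$ be the viscous stress with $\vt$ replaced by $1$, and let $\mathcal K(\vt)=\int_1^\vt\kappa(z)z^{-1}{\rm d}z$, so that $\vc q/\vt=-\nabla\mathcal K$. Then
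\begin{equation}\label{lin}
p=\frac a3+P(\vr)+b\Theta+O(\vr\zeta+\zeta^2),\quad \mathbb S=\mathbb S_1+O(\zeta|\nabla\vu|),\quad\mathcal K=\kappa_1\Theta+O(\zeta^2).
\end{equation}
The excess entropy $\Sigma=\vr s-b$ satisfies
\begin{equation}\label{Sig}
|\Sigma|\ls\vr^{5/6}+\vr+\vr|\Theta|+|\Theta|+|\Theta|^3 .
\end{equation}

\subsubsection{Ballistic energy inequality}

By the entropy inequality, the left--hand side of \eqref{NS3} is a non--negative measure $\mathfrak s$ on $(0,T)\times\Omega$.

\begin{Lemma}\label{Len}
We have $\operatorname{ess\,sup}_{(0,T)}\cE+\int_0^T\cD\dt\ls\log T$. If $\Omega=\R^3$, the total mass of $\mathfrak s$ is also $\ls\log T$.
\end{Lemma}

\begin{proof}
Small densities are treated by renormalization, as in \cite{CFZZ,ChiFei}, with the cut--off at level $1/T$. The function $H(z)=\int_0^z\log^+\frac1{Ty}\dy$ satisfies
\[
H-zH'=\min\{z,1/T\},\qquad z\log^+(1/z)\le H(z)+z\log T .
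\]
Replace $H'$ by $\min\{H',n\}$ and integrate \eqref{ren} over $\R^3$, which is allowed since $\vr\vu\in L^1$. As $n\to\infty$, we get
\begin{equation}\label{small}
\int\vr\log^+\frac1\vr\,(\tau)\dx\ls\log T+T^{-1/2}\int_0^\tau\cD^{1/2}\dt\le\log T+\Big(\int_0^\tau\cD\dt\Big)^{1/2}.
\end{equation}

Let $\mathcal F$ be the expression in square brackets in \eqref{bal}, with $\tvt$ replaced by $1$. The function $\vt\mapsto\frac32p_m-\vr s_m$ is minimal at $\vt=1$, and $a\vt^4-b\vt^3+a/3$ is comparable to $\Theta^2+\Theta^4$. Also $\mathcal W\ls1+\|\vr\|_{6/5}^2\ls1+\cE^{1/2}$. Therefore
\begin{equation}\label{coer}
\mathcal F\ge c\,\cE-C\Big(1+\int\vr\log^+\frac1\vr\dx\Big).
\end{equation}

For $\varepsilon>0$, take Hopf's cut--off $\xi\in C^1(\overline\Omega)$, see \cite[Lemma III.6.2]{Gal}. It satisfies $0\le\xi\le1$, $\xi|_{\partial\Omega}=1$, $\xi=0$ where $d_\Omega>\varepsilon$, and $|\nabla\xi|\le\varepsilon/d_\Omega$. We use $\tvt=1+\xi(\vt_B-1)$ in \eqref{bal}, or $\tvt=1$ if there is no core. By Korn's inequality, the dissipation is at least $c\,\cD$, with $c$ independent of $\varepsilon$. Next,
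\[
\int|\tvt-1|\vr s\dx\ls1+\cE^{3/4},\qquad\int\vr s|\partial_t\tvt|\dx\ls\|\partial_t\vt_B\|_\infty(1+\cE).
\]
We have $|\nabla\tvt|\ls h\min\{\varepsilon/d_\Omega,C_\varepsilon\}$ and, since $\beta>6$,
\[
\vr s|\vu|+|\vc q|/\vt\ls\vr|\vu|+\big(1+|\vt^{\beta/2}-\vt_B^{\beta/2}|\big)\big(|\vu|+|\nabla\log\vt|+|\nabla\vt^{\beta/2}|\big).
\]
Hardy's inequality for $\vt^{\beta/2}-\vt_B^{\beta/2}$ on $\Omega\cap B(0,r)$ therefore gives
\[
\int\big(\vr s|\vu|+|\vc q|/\vt\big)|\nabla\tvt|\dx\ls\varepsilon h\cD+C_\varepsilon h\cD^{1/2}\big(1+\|\vr\|_{6/5}\big).
\]
Fixing $\varepsilon$ small and using \eqref{small}, \eqref{coer}, we obtain
\[
\cE(\tau)+\int_0^\tau\cD\dt\ls\log T+\int_0^\tau\big(h^2+\|\partial_t\vt_B\|_\infty\big)(1+\cE)\dt .
\]
Gronwall's lemma and \eqref{heat} prove the first claim.

If $\Omega=\R^3$, use $\tvt=1-\varphi/2$ in \eqref{bal}, where $\varphi\in C_c^1(\R^3)$ and $0\le\varphi\le1$. The terms containing $\varphi$ are those of the entropy balance, so
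\[
\tfrac12\langle\mathfrak s,\one_{(0,\tau)}\varphi\rangle\le\mathcal F(0)-\mathcal F(\tau)\ls\log T .
\]
Let $\varphi\nearrow1$ and $\tau\to T$.
\end{proof}

This proves \eqref{M3}. Using \eqref{sob} and the Hardy--Littlewood--Sobolev (HLS) inequality, we also get
\begin{equation}\label{bds}
\|\vr\vu\|_{L^1\cap L^{6/5}}^2+\|\vr|\vu|^2\|_{L^1\cap L^{15/14}}+\|\vr\zeta^2\|_1\la\cD,\qquad\|\nabla G\|_q\la1\ \text{ for }\tfrac32<q\le\tfrac{15}4 .
\end{equation}

\subsection{Local decay of the pressure}

For $0<\ell\le1$, we split gravitation into a near and a far part: $|\nabla G|\ls N_\ell+F_\ell$, where
\[
N_\ell(x)=\int_{B(x,\ell)}\frac{\vr(y)}{|x-y|^2}\dy,\qquad F_\ell(x)=\frac1{1+|x|^2}+\int\frac{\vr(y)}{(\ell+|x-y|)^2}\dy .
\]
The HLS and H\"older inequalities give
\begin{equation}\label{near}
\int_{B(x,\ell)}\vr N_\ell\ls\|\vr\|^2_{L^{3/2}(B(x,2\ell))}\le\Big(\int_{B(x,2\ell)}\vr\Big)^{1/3}\int_{B(x,2\ell)}\vr^{5/3},\qquad\|F_\ell\|_\infty\la\ell^{-4/5}.
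\end{equation}

\begin{Proposition}\label{Ploc}
Let $A(t)=\sup_x\int_{B(x,1)}\vr(t,y)\dy$. Then
\[
\int_0^TA^2\dt\la1,\qquad\int_0^T\Big(A+\int_{B(0,r+1)}P(\vr)\dx\Big)\dt\la T^{1/2}.
\]
\end{Proposition}

\begin{proof}
For an integer $1\le j\le T-2$, put $\mathcal T=(j-1,j+2)$ and $\varepsilon_j^2=T^{-1}+\int_{\mathcal T}\cD\dt$. Then $\sum_j\varepsilon_j^2\la1$. It is enough to prove, uniformly in $j$,
\begin{equation}\label{goal}
\sup_x\int_j^{j+1}\!\!\int_{B(x,1)}P(\vr)\dy\dt\la\varepsilon_j .
\end{equation}
Indeed, $\vr\ls P(\vr)$ and $\int_{\mathcal T}\|\vr\vu\|_1\dt\la\varepsilon_j$, so \eqref{goal} and \eqref{NS1} give $A\la\varepsilon_j$ on $[j,j+1]$. The remaining times have measure at most $3$ and are covered by Lemma \ref{Len}.

Fix a small $\alpha>0$ and set $\ell=T^{-\alpha}$, $\varepsilon=\ell^{-5}\varepsilon_j$. As $\alpha$ is arbitrary, it suffices to prove \eqref{goal} with $\varepsilon$ in place of $\varepsilon_j$. By Lemma \ref{Len}, we may assume $\varepsilon\le1$.

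\step{Step 1: Approximate hydrostatic balance.}
Take $\xi\in C_c^1(\mathcal T)$ with $0\le\xi\le1$, $|\xi'|\le2$, and $\xi=1$ on $[j,j+1]$. Put $\overline p=\int\xi P(\vr)\dt$ and $\vc f=\int\xi\vr\nabla G\dt$. By \eqref{NS2}, \eqref{sob}, \eqref{lin}, and \eqref{bds},
\begin{equation}\label{hyd}
\nabla\overline p=\vc f+\vc r_0+\Div\vc r_1\ \text{ in }\Omega,\qquad\|\vc r_0\|_{L^1+L^3}+\|\vc r_1\|_{L^1+L^3}\la\varepsilon_j .
\end{equation}
Here $\vc r_0=\int(\xi'\vr\vu-\xi b\nabla\Theta)\dt$, and $\vc r_1$ collects $\mathbb S$, $\vr\vu\otimes\vu$, and the remainder in the pressure.

Let $\phi_\ell\geq0$ be a mollifier supported in $B(0,\ell)$ and comparable to $\ell^{-3}$ on $B(0,\ell/2)$. Define
\[
v=\varepsilon+\phi_\ell*\overline p,\qquad\vr^\sharp=\sup_{t\in\mathcal T}\phi_{4\ell}*\vr(t).
\]
By \eqref{NS1}, $\vr^\sharp\le\phi_{4\ell}*\vr(j)+\int_{\mathcal T}|\nabla\phi_{4\ell}|*|\vr\vu|\dt$. The last term is $\la\ell^{-4}\varepsilon_j\le\ell$ in $L^1\cap L^\infty$. Hence
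\[
\|\vr^\sharp\|_1\ls1,\qquad\|\vr^\sharp\|_{5/3}\ls(\log T)^{3/5},\qquad\|\vr^\sharp\|_\infty\la\ell^{-9/5}.
\]
Set
\[
w_1=\frac1{1+|x|^2}+|x|^{-2}*\vr^\sharp,\qquad w_2=\ell(\vr^\sharp)^{1/3}+\frac1\varepsilon\big|\phi_\ell*\vc r_0+\Div(\phi_\ell*\vc r_1)\big| .
\]
Then
\begin{equation}\label{ww}
\|w_1\|_{L^2\cap L^{15/4}}\ls(\log T)^{3/5},\quad\|w_1\|_\infty\la\ell^{-4/5},\quad\|w_2\|_3\la\ell,\quad\|w_2\|_\infty\ls1 .
\end{equation}
For $t\in\mathcal T$ we have $F_\ell\ls w_1(x)$ on $B(x,\ell)$, and $\int_{B(x,2\ell)}\vr\ls\ell^3\vr^\sharp(x)$. Also $\vr+\vr^{5/3}\ls P(\vr)$, and the mean of $\overline p$ over $B(x,2\ell)$ is $\ls\sup_{B(x,2\ell)}v$. Mollifying \eqref{hyd} and using \eqref{near}, we obtain
\begin{equation}\label{delay}
|\nabla v(x)|\ls(w_1+w_2)(x)\sup_{B(x,2\ell)}v\qquad\text{if }d_\Omega(x)>\ell .
\end{equation}

\step{Step 2: Removing the supremum.}
Let $x\in\Omega'=\{d_\Omega>\sqrt\ell\}$, and let $y$ maximize $v(y)\exp(-|x-y|/\ell)$ over $\R^3$. Since $T^{-1/2}\le v\la\ell^{-3}$, we have $|x-y|\ls\ell\log T$, so that $d_\Omega(y)>\ell$. By maximality, $v\le {\rm e}^2v(y)$ on $B(y,2\ell)$.

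If $y\ne x$, then $|\nabla v(y)|=v(y)/\ell$. This contradicts \eqref{ww} and \eqref{delay}, which give $|\nabla v(y)|\la\ell^{-4/5}v(y)$. Thus $y=x$, and
\[
|\nabla\log v|\ls w_1+w_2\quad\text{in }\Omega'.
\]

\step{Step 3: Interior bound.}
The function $f=\log^+(v/2\varepsilon)$ has bounded support, of measure at most $\|\overline p\|_1/\varepsilon\la T^{1/2}$. Fix $q\in(2,3)$ with $1/q-1/3\le\alpha$. The $L^q$ norm of $w_2$ on this support is $\la\ell T^{\alpha/2}$, hence bounded. Therefore
\[
\|\nabla f\|_{L^q\cap L^{15/4}(\Omega')}\ls(\log T)^{3/5}.
\]
The domains $\Omega'$ are uniformly bi--Lipschitz equivalent to $\Omega$, and $q<3<15/4$. The inequalities of Sobolev and Morrey thus give $f\ls(\log T)^{3/5}$ in $\Omega'$. Since $3/5<1$,
\[
v\le2\varepsilon\exp\big(C(\log T)^{3/5}\big)\la\varepsilon\quad\text{in }\Omega'.
\]
With $\ell'=2\sqrt\ell$, the integral of $\overline p$ over $B(x,1)\cap\{d_\Omega\geq\ell'\}$ is therefore $\la\varepsilon$ for every $x$.

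\step{Step 4: Boundary layer.}
Take $\xi_0\in C_c^1[0,2)$ with $\xi_0(z)=z$ on $[0,1]$, and put $\bfphi=\ell'\xi_0(d_\Omega/\ell')\nabla d_\Omega$. This Lipschitz field vanishes on $\partial\Omega$, so it is admissible in \eqref{hyd} by dominated convergence. We have $|\bfphi|\ls\ell'$, $|\nabla\bfphi|\ls1$, and $\Div\bfphi\ge1/2$ where $0<d_\Omega<\ell'$. Covering its support by balls of radius $\ell'$ and using \eqref{near}, we get
\[
\Big|\int\vc f\cdot\bfphi\dx\Big|\la(\ell')^{1/5}\int_{\{d_\Omega<4\ell'\}}\overline p\dx .
\]
The part of the last integral over $\{d_\Omega<\ell'\}$ can be absorbed. Hence
\[
\int_{\{d_\Omega<\ell'\}}\overline p\dx\la\int_{\{\ell'\le d_\Omega<4\ell'\}}\overline p\dx+\varepsilon_j\la\varepsilon . \qedhere
\]
\end{proof}

\subsection{Linearized balance laws}

Below, $\iint$ denotes integration over $(t_1,t_2)\times\Omega$, where $0\le t_1<t_2\le T$ are arbitrary.

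\begin{Lemma}\label{Llin}
Let $\bfphi$ and $\Psi$ be defined on $(0,T)\times\R^3$. If there is a core, let them vanish for $|x|<r$.

{\rm(i)} Suppose that, for a.a. $t$,
\[
\|\bfphi\|_{L^6\cap L^\infty}+\|\nabla\bfphi\|_{L^2\cap L^{15}}+\|\Div\bfphi\|_{L^{3/2}\cap L^\infty}\le M,\qquad\|\partial_t\bfphi\|_6\le M\cD^{1/2}.
\]
Then
\[
\Big|\iint\Big((P(\vr)+b\Theta)\Div\bfphi-\mathbb S_1:\nabla\bfphi+\vr\nabla G\cdot\bfphi\Big)\Big|\la M+\Big(\iint\vr|\Div\bfphi|^2\Big)^{1/2}.
\]

{\rm(ii)} Suppose that $\|\Psi\|_{W^{1,2}\cap W^{1,\infty}}+\|\Delta\Psi\|_{L^{3/2}\cap L^2}\le M$ for a.a. $t$, and $\partial_t\Psi\in L^2(0,T;L^2\cap L^6)$. Put $\dot\Psi=\partial_t\Psi+\vu\cdot\nabla\Psi$ and
\[
X=\iint\big(b\Psi\Div\vu-\kappa_1\Theta\Delta\Psi-\Sigma\dot\Psi\big).
\]
If $\Psi\ge0$, then $-X\la M$. If $\Omega=\R^3$, then $|X|\la M$ whatever the sign of $\Psi$.
\end{Lemma}

\begin{proof}
We test \eqref{NS2}, written with the pressure $p-a/3$, by $\bfphi$. We test the identity
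\[
\partial_t\Sigma+\Div(\Sigma\vu)+b\Div\vu-\Delta\mathcal K=\mathfrak s
\]
by $\Psi$. This is justified by a cut--off at $|x|\sim n$, mollification, and the limit $n\to\infty$. The errors of the cut--off vanish because
\[
p-\tfrac a3,\ \mathbb S,\ \vr\vu\otimes\vu\in L^1_t(L^1+L^2),\qquad\Sigma\in L^2_t(L^{6/5}+L^2),\qquad\mathcal K\in L^1_t(L^2+L^3).
\]
The terms at $t_1,t_2$ are $\la M$, since $\|\vr\vu\|_1+\|\Sigma\|_{L^1+L^2}\la1$. By \eqref{sob} and \eqref{bds}, each of
\[
\vr\vu\cdot\partial_t\bfphi,\quad\vr|\vu|^2|\nabla\bfphi|,\quad\zeta^2\Div\bfphi,\quad\zeta|\nabla\vu||\nabla\bfphi|,\quad\zeta^2\Delta\Psi
\]
has $L^1$ norm $\la M\cD$. In view of \eqref{lin}, the only other error in (i) is $\vr\zeta|\Div\bfphi|$, to which we apply the Cauchy--Schwarz inequality and \eqref{bds}. In (ii), the term $\langle\mathfrak s,\Psi\rangle$ is non--negative in the first case. It is $\la M$ in absolute value in the second, by Lemma \ref{Len}.
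\end{proof}

\subsection{Dissipation inequalities for the density}

\subsubsection{Test functions}

Let $Y(x)=\exp(-|x|/\lambda)/(4\pi\lambda^2|x|)$ be the kernel of $(1-\lambda^2\Delta)^{-1}$. It has integral one. For $0<\delta\le1$, let
\[
\mathcal Q_\delta=\big\{Q\in C^1[0,\infty)\ \big|\ Q(0)=0,\ 0\le Q'\le1,\ Q'=0\text{ on }[\delta,\infty)\big\}.
\]
Given $Q\in\mathcal Q_\delta$, we write $Q$ and $P$ for $Q(\vr)$ and $P(\vr)$. We set $\psi=Y*Q$ and
\[
I=\int P\,(Q-\psi)\dx=\frac12\int_{\R^3}\!\int_{\R^3}Y(x-y)\big(P(x)-P(y)\big)\big(Q(x)-Q(y)\big)\dx\dy .
\]
Both $Q$ and $|\vr Q'-Q|$ are at most $\min\{\vr,\delta\}$. Hence
\begin{equation}\label{psi1}
\|\psi\|_{W^{2,q}}\ls\|Q\|_q\ls\delta^{1-1/q}\quad(1<q<\infty),\qquad\|\psi\|_{W^{1,\infty}}+\|\Delta\psi\|_\infty\ls\delta .
\end{equation}
By \eqref{ren},
\begin{equation}\label{psit}
\partial_t\psi=-\Div Y*(Q\vu)-Y*\big((\vr Q'-Q)\Div\vu\big),
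\end{equation}
and therefore
\begin{equation}\label{psi2}
\|\partial_t\psi\|_{W^{1,6}}\ls\delta\cD^{1/2},\qquad\|\partial_t\psi\|_{6/5}\ls\delta^{1/3}\cD^{1/2}.
\end{equation}

\begin{Lemma}\label{LI}
With $\overline Q=Q(\delta)$, we have
\begin{gather}
\|Q-\psi\|_2^2+\|\nabla\psi\|_{W^{1,2}}^2+\|\psi\|_{L^6\cap L^\infty}^2+\int\psi^{8/3}\dx+\int_{\{\vr>2\delta\}}P\,(\overline Q-\psi)\dx\ls I,\label{I1}\\
\int\vr\big(|\nabla\psi|^2+|\Delta\psi|^2\big)\dx\ls\delta I .\label{I2}
\end{gather}
\end{Lemma}

\begin{proof}
For $f\in L^2(\R^3)$,
\begin{equation}\label{form}
\frac12\int_{\R^3}\!\int_{\R^3} Y(x-y)|f(x)-f(y)|^2\dx\dy=\lambda^2\|\nabla Y*f\|_2^2+\|f-Y*f\|_2^2 .
\end{equation}
Since $Q'\ls P'$ and $Q-\psi=-\lambda^2\Delta\psi$, this and Sobolev's inequality bound the first three terms in \eqref{I1}. The fourth is at most $m_0^{2/3}\|\psi\|_6^2$. If $\vr(x)>2\delta$ and $Q(y)\neq\overline Q$, then $\vr(y)<\vr(x)/2$, so $P(x)\ls P(x)-P(y)$. This bounds the fifth term.

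On $\{\vr\le2\delta\}$, \eqref{I2} follows from \eqref{I1}. Next, $\nabla\psi=-\nabla Y*(\overline Q-Q)$ and $|\nabla Y|\ls(1+|x|^{-1})Y$. Thus $|\nabla\psi|\ls\delta\ell+(\overline Q-\psi)/\ell$ for all $0<\ell\le1$, which gives $|\nabla\psi|^2\ls\delta(\overline Q-\psi)$. The same bound holds for $|\Delta\psi|^2$ on $\{\vr>2\delta\}$. The fifth term of \eqref{I1} completes the proof.
\end{proof}

We fix once and for all $Q_1\in\mathcal Q_1$ with $Q_1(z)=z$ for $z\le1/2$. Its $\psi$ and $I$ are denoted by $\sigma$ and $J$. Note that $J\la1$. Since $|\{\vr>1/4\}|\le4m_0$, we have $\overline Q_1-\sigma\ge c>0$ everywhere. Hence \eqref{I1} yields
\begin{equation}\label{J1}
\int Q_1^{8/3}\dx+\int_{\{\vr>1/2\}}P\dx\ls J .
\end{equation}
Moreover, $\|\sigma\|_2^2\le m_0\|Y*Y*\vr\|_\infty\ls A$, so $\|Q_1\|_2^2\ls J+A$. On a ball $B$ of radius $2\ell$,
\[
\|\vr\|_{L^{3/2}(B)}^2\ls\ell\int_BQ_1^2+\Big(\int_B\vr\Big)^{1/3}\int_{B\cap\{\vr>1/2\}}P,\qquad\int_B\vr\la\ell^{6/5}.
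\]
Summing \eqref{near} over a covering, we get the first of the bounds
\begin{equation}\label{NF}
\int\vr N_\ell\dx\la\ell^{2/5}(J+A),\qquad\int\vr F_\ell^2\dx\ls\ell^{-4}A .
\end{equation}
The second holds because $F_\ell\le\ell^{-2}F_1$, $\|F_1\|_2\ls1$, and the values of $F_1$ on a unit ball are mutually comparable.

\subsubsection{Momentum equation}

If there is a core, let $K=B(0,r+1)$, and fix a smooth $\chi\ge0$ that vanishes on $B(0,r)$ and equals $1$ outside $K$. Otherwise let $K=\emptyset$ and $\chi=1$. Put $\Psi=\chi\psi$. By \eqref{I2},
\begin{equation}\label{Z}
\mathcal Z:=\int_0^T\!\!\int\vr\big(|\nabla\Psi|^2+|\Delta\Psi|^2\big)\dx\dt\ls\delta\int_0^TI\dt+\delta^2\int_0^T\!\!\int_KP\dx\dt .
\end{equation}
By \eqref{NF} and Proposition \ref{Ploc}, for every $0<\ell\le1$,
\begin{equation}\label{G}
\mathcal G:=\int_0^T\!\!\int\vr|\nabla G||\nabla\Psi|\dx\dt\la\delta\ell^{2/5}\int_0^T(J+A)\dt+\ell^{-2}T^{1/4}\mathcal Z^{1/2}.
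\end{equation}
By \eqref{psi1} and \eqref{psi2}, Lemma \ref{Llin} applies to $\Psi$ and to $\bfphi=\nabla\Psi$ with $M\ls\delta^{1/3}$. We have
\[
\int\mathbb S_1:\nabla^2\Psi\dx=\nu\int\Div\vu\,\Delta\Psi\dx,\qquad-\lambda^2\Delta\Psi=Q-\psi+O(\delta\one_K).
\]
Part (i) of the lemma therefore gives
\begin{equation}\label{mom}
\Big|\int_{t_1}^{t_2}I\dt-\lambda^2\iint(b\Theta-\nu\Div\vu)\Delta\Psi\Big|\la\delta^{1/3}+\delta\int_0^T\!\!\int_KP\dx\dt+\mathcal Z^{1/2}+\mathcal G .
\end{equation}

We first use this for $Q=Q_1$ on $(0,T)$. Put $\mathcal J=\int_0^TJ\dt$. Since $\|\nabla\Psi\|_{W^{1,2}}^2\ls J$, integrating by parts in the term with $\Theta$ shows that the double integral on the left is $\la\mathcal J^{1/2}$. Thus
\begin{equation}\label{JG}
\mathcal J\la1+\int_0^T\!\!\int_KP\dx\dt+\mathcal G .
\end{equation}
Taking $\ell=T^{-\alpha}$ in \eqref{G} and absorbing the terms with $\mathcal J$, we get $\mathcal J\la T^{1/2+4\alpha}$ for every $\alpha>0$. In other words,
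\begin{equation}\label{J2}
\mathcal J\la T^{1/2}.
\end{equation}

\subsubsection{Entropy inequality}

We now eliminate the temperature. Set $\delta_0=T^{-5/9}$.

\begin{Proposition}\label{Pdis}
Let $\Lambda>1$ and $0<\delta\le4\delta_0$. Let $Q\in\mathcal Q_\delta$ vanish on $[0,\delta/\Lambda]$, and put $H(z)=z\int_0^zQ(y)y^{-2}\dy$. Then $\int_0^TI\dt\le C_\Lambda$, and
\begin{equation}\label{dis}
\Big[\int H(\vr)\dx\Big]_{t_1}^{t_2}+\frac1\nu\int_{t_1}^{t_2}I\dt\le C_\Lambda T^{-1/40}\qquad\text{for all }0\le t_1<t_2\le T .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{psi1} and \eqref{psi2}, $\|\dot\Psi\|_6\ls\delta\cD^{1/2}$ and $\|\dot\Psi\|_{6/5}\ls\delta^{1/3}\cD^{1/2}$. By \eqref{Sig},
\[
\int|\Sigma\dot\Psi|\dx\ls\|\vr^{5/6}+\vr+\vr\zeta\|_{6/5}\|\dot\Psi\|_6+\|\zeta\|_6\|\dot\Psi\|_{6/5}\la\delta\cD^{1/2}+\delta^{1/3}\cD .
\]
As $\Psi\ge0$, Lemma \ref{Llin}(ii) gives
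\[
\iint\Big(\frac{\kappa_1}b\Theta\Delta\Psi-\Psi\Div\vu\Big)\la\delta^{1/3}+\delta T^{1/2}.
\]
Add \eqref{mom} divided by $\nu$. The terms with $\Theta$ cancel, because $\lambda^2b/\nu=\kappa_1/b$. We estimate the errors by \eqref{Z}, \eqref{G} with $\ell=1$, \eqref{J2}, and Proposition \ref{Ploc}. This gives
\[
\frac1\nu\int_{t_1}^{t_2}I\dt-\iint(\Psi-\lambda^2\Delta\Psi)\Div\vu\la\delta^{1/3}+\delta T^{1/2}+\Big(\delta T^{1/2}\int_0^TI\dt\Big)^{1/2}.
\]
Now $\Psi-\lambda^2\Delta\Psi=Q+O(\delta\one_K)$, and the last term contributes $\la\delta T^{1/2}$. Since $zH'-H=Q$, equations \eqref{NS1} and \eqref{ren} give $[\int H(\vr)\dx]_{t_1}^{t_2}=-\iint Q\Div\vu$. As $\delta T^{1/2}\le4T^{-1/18}$, the left--hand side of \eqref{dis} is
\[
\la T^{-1/36}\Big(1+\int_0^TI\dt\Big)^{1/2}.
\]
Finally, $H''=Q'/z$ implies $0\le H(z)\le z\log\Lambda$. The choice $(t_1,t_2)=(0,T)$ therefore bounds $\int_0^TI\dt$, and \eqref{dis} follows.
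\end{proof}

\subsection{Controlling large values of $\vr$}

Fix $Q_*\in\mathcal Q_1$ with $Q_*=0$ on $[0,1/2]$ and $Q_*(1)=1/4$. We apply Proposition \ref{Pdis} to $Q(z)=\delta Q_*(z/\delta)$.

Where $\vr\ge\delta$, either $\psi\ge\delta/8$ or $Q-\psi\ge\delta/8$. By \eqref{I1}, $|\{\vr\ge\delta\}|\ls\delta^{-8/3}I$. Summing over dyadic levels, we get for every $k>0$
\begin{equation}\label{mid}
\int_0^T\!\!\int_{\{kR^{-3}<\vr\le2\delta_0\}}\vr\dx\dt\ls k^{-5/3}T,\qquad\int_0^T\!\!\int_{\{kR^{-3}<\vr\le2\delta_0\}}\vr^2\dx\dt\ls k^{-2/3}R^2 .
\end{equation}

Next take $\delta=\delta_0$. By \eqref{I1}, the set $\{\vr>2\delta_0,\ \psi\le\delta_0/8\}$ carries mass $\ls I/\delta_0$. Since $|\nabla\psi|\ls\delta_0$, the set $\{\psi>\delta_0/8\}$ is covered by $\ls\delta_0^{-6}\|\psi\|_6^6$ unit balls. Its mass is therefore
\[
\ls\min\{1,A\delta_0^{-6}I^3\}\le\delta_0^{-3/2}A^{1/4}I^{3/4}.
\]
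Propositions \ref{Ploc} and \ref{Pdis} now give
\begin{equation}\label{top}
\int_0^T\!\!\int_{\{\vr>2\delta_0\}}\vr\dx\dt\la\delta_0^{-1}+\delta_0^{-3/2}T^{1/8}\ls T^{23/24}.
\end{equation}

In particular, at some time $t_1<T$ the set $\{\vr>2\delta_0\}$ carries mass $\ls T^{-1/25}$. For $\delta=4\delta_0$ we have $\frac18z\one_{\{z>8\delta_0\}}\le H(z)\le z\one_{\{z>2\delta_0\}}$. By \eqref{dis} on $(t_1,T)$, the set $\{\vr(T)>8\delta_0\}$ carries mass $\ls T^{-1/40}$. This proves \eqref{M2}.

\subsection{Comparison with the Barenblatt solution}

Consider any sequence of weak solutions on $(0,T_n)$ with $T_n\to\infty$. With $R_n=T_n^{1/5}$, set for $0\le t\le1$ and $k>0$
\[
\tvr_n(t,x)=R_n^3\vr_n(T_nt,R_nx),\qquad U_n(t,k)=\int(\tvr_n-k)^+\dx,\qquad V(t,k)=\int(\cB-k)^+\dx .
\]
The Barenblatt solution is invariant under this scaling.

\step{Step 1: Compactness.}
Let $0\le\gamma\in C_c(0,\infty)$. For large $n$, Proposition \ref{Pdis} applies to a fixed multiple of the function $Q$ defined by $Q'(z)=R_n^3z\,\gamma(R_n^3z)$. For this $Q$, $\int H(\vr_n)\dx=\int U_n\gamma\dk$. Let $\Phi(z)=\int_0^z\sqrt{k\gamma(k)}\dk$. By the Cauchy--Schwarz inequality,
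\[
\big(P(z)-P(y)\big)\big(Q(z)-Q(y)\big)\ge\big(P'(0)-o(1)\big)R_n^{-6}\,\big|\Phi(R_n^3z)-\Phi(R_n^3y)\big|^2 .
\]
Put $v_n(t,x)=\big(Y*\Phi(R_n^3\vr_n)\big)(T_nt,R_nx)$. Then \eqref{form} and \eqref{dis} give, uniformly in $t_1<t_2$,
\begin{equation}\label{resc}
\Big[\int U_n\gamma\dk\Big]_{t_1}^{t_2}+(d-o(1))\int_{t_1}^{t_2}X_n\dt\le o(1),\qquad X_n=\|\nabla v_n\|_2^2+\frac{R_n^2}{\lambda^2}\|\Phi(\tvr_n)-v_n\|_2^2 .
\end{equation}
Thus $\int U_n\gamma\dk$ is non--increasing in $t$, up to $o(1)$. Also $0\le U_n\le m_0$, and $U_n$ is convex in $k$. By Helly's theorem and a diagonal argument, a subsequence satisfies $U_n(t,\cdot)\to U(t,\cdot)$ locally uniformly in $(0,\infty)$ for every $t$. The limit is convex in $k$ and non--increasing in both variables. By \eqref{mid} and \eqref{top},
\begin{equation}\label{Udec}
U(t,k)\ls t^{-1}k^{-5/3}.
\end{equation}

\step{Step 2: A parabolic inequality for $U$.}
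Suppose that $\{\gamma>0\}$ is an interval. Fix $t$, and consider a subsequence along which $X_n(t)$ is bounded. Then $\Phi(\tvr_n)-v_n\to0$ in $L^2$, and both functions are bounded in $L^1$. Let $0\le\Gamma\in C_c(0,\max\Phi)$, and let $\Pi(z)=(36\pi z^2)^{1/3}$ be the perimeter of a ball of volume $z$. The coarea formula and the isoperimetric inequality yield
\begin{align*}
\|\nabla v_n\|_2^2&\ge\int\big(2\Gamma(v_n)|\nabla v_n|-\Gamma(v_n)^2\big)\dx\\
&\ge2\int\Gamma(\Phi(k))\,\Phi'(k)\,\Pi\big(|\{v_n>\Phi(k)\}|\big)\dk-\int\Gamma(v_n)^2\dx .
\end{align*}
We have $|\{\tvr_n>k\}|=-\partial_kU_n$, and the derivatives of convergent convex functions converge a.e. Hence $|\{v_n>\Phi(k)\}|\to-\partial_kU$ for a.a. $k\in\{\gamma>0\}$. Moreover,
\[
\int\Gamma(v_n)^2\dx=\int\Gamma(\Phi(\tvr_n))^2\dx+o(1)\to\big\langle\partial_k^2U,(\Gamma\circ\Phi)^2\big\rangle .
\]
Given a continuous $g=g(t,k)\ge0$, let $\Gamma\circ\Phi$ increase to $g\Phi'$. Fatou's lemma in \eqref{resc} then gives
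\begin{equation}\label{par}
\Big[\int U\gamma\dk\Big]_{t_1}^{t_2}\le d\int_{t_1}^{t_2}\big\langle g^2\partial_k^2U-2g\,\Pi(-\partial_kU),\,k\gamma\big\rangle\dt,\qquad0<t_1<t_2\le1 .
\end{equation}
We replace $U$ by its left limit in $t$. This can only increase $U$, it preserves \eqref{Udec} and \eqref{par}, and it makes $U$ upper semicontinuous.

The set $\{\cB(t)>k\}$ is a ball of radius $r_k$, where $r_k^2=10\,d\,t\,(k_*t^{-3/5}-k)^+$. Thus
\[
-\partial_kV=\frac{4\pi}3r_k^3,\qquad\partial_k^2V=20\pi\,d\,t\,r_k,\qquad\partial_tV=-\frac{4\pi kr_k^3}{5t}.
\]
Consequently, $V$ satisfies \eqref{par} with equality for $g=r_k/(5\,d\,t)$.

\step{Step 3: Maximum principle.}
Fix $\alpha>0$ and $t_0\in(0,1)$. As $\tau\to0$, $V(\tau,k)\to m_0$ uniformly for bounded $k$. By \eqref{Udec}, there is thus $\tau\in(0,t_0)$ with $U(t_0,\cdot)\le V(\tau,\cdot)+\alpha$. On $[t_0,1]$, we evaluate $V$ and $g$ at the shifted time $t-t_0+\tau$ and put $W=U-V$. Choose $0<k_0<k_1$ such that $W\le\alpha$ for $k\le2k_0$ and for $k\ge k_1/2$.

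By concavity, $|\Pi(z)-\Pi(y)|\le|z-y|\,\Pi(y)/y$. For $y=-\partial_kV>0$, the factor $g\,\Pi(y)/y=3g/r_k$ is bounded, and $g=0$ where $y=0$. Subtracting the identity for $V$ from \eqref{par}, we get
\begin{equation}\label{Wi}
\Big[\int W\gamma\dk\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\big\langle\mathfrak a\,\partial_k^2W+C|\partial_kW|,\gamma\big\rangle\dt ,
\end{equation}
where $\mathfrak a=d\,k\,g^2\ge0$ is Lipschitz. Constants in this step may depend on $\alpha$ and $t_0$.

For $k'\in[k_0,k_1]$ and small $\varepsilon$, take $\gamma(k)=\varepsilon^{-1}(1-|k-k'|/\varepsilon)^+$. The function $W^\varepsilon(t,k')=\int W\gamma\dk$ is $C^2$ in $k'$. Since $\partial_k^2W\ge-C$, and $\gamma$ decreases away from $k'$,
\[
\langle|\partial_k^2W|,\gamma\rangle\le\partial_k^2W^\varepsilon+C,\qquad\langle|\partial_kW|,\gamma\rangle\le|\partial_kW^\varepsilon|+2\varepsilon\langle|\partial_k^2W|,\gamma\rangle .
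\]
Hence \eqref{Wi} implies, at each $k'$,
\[
[W^\varepsilon]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\Big((\mathfrak a+C\varepsilon)\partial_k^2W^\varepsilon+C|\partial_kW^\varepsilon|+C\varepsilon\Big)\dt ,
\]
and the integrand is left continuous in $t$.

The function $W^\varepsilon-\alpha(t-t_0)$ attains its maximum on $[t_0,1]\times[k_0,k_1]$. Suppose this happens at $(t_2,k')$ with $t_2>t_0$ and $k_0<k'<k_1$. There $\partial_kW^\varepsilon=0$ and $\partial_k^2W^\varepsilon\le0$. Dividing by $t_2-t_1$ and letting $t_1\nearrow t_2$ gives $\alpha\le C\varepsilon$, which is false for small $\varepsilon$. Therefore $W^\varepsilon\le2\alpha$. Letting $\varepsilon\to0$ and returning to the unshifted $V$, we get
\[
U(1,k)\le V(1-t_0+\tau,k)+2\alpha\le V(1-t_0,k)+2\alpha .
\]
As $\alpha,t_0\to0$, we conclude that $U(1,\cdot)\le V(1,\cdot)$.

\step{Step 4: Conclusion.}
The functions $U_n(1,\cdot)\le m_0$ are non--increasing and converge locally uniformly. Also $V(1,0+)=m_0$ and $V(1,k_*)=0$. Hence $\limsup_n\sup_k\big(U_n(1,k)-V(1,k)\big)\le0$. Since the sequence of solutions was arbitrary, \eqref{M1} follows. This proves Theorem \ref{T1}. $\Box$

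\section{Barenblatt asymptotics -- proof of Theorem \ref{T2}}\label{B}

Theorem \ref{T1} says that the gas spreads at least as fast as $\cB$. We now show that, under the hypotheses of Theorem \ref{T2}, it does not spread faster. All terms $o(1)$ refer to $T\to\infty$ and are uniform among the solutions considered.

\subsection{Improved dissipation bound}

We claim that
\begin{equation}\label{J3}
\int_0^T\cD_*\dt\la1,\qquad\text{where }\cD_*=\cD+J .
\end{equation}
Since $K=\emptyset$, \eqref{JG} reads $\mathcal J\la1+\mathcal G$, which settles the case $\mathfrak g=0$.

In general, $\vr\le\sigma+|Q_1-\sigma|+\vr\one_{\{\vr>1/2\}}$ and $\|\nabla\sigma\|_{15}\ls\|\Delta\sigma\|_{5/2}\ls J^{2/5}$. By \eqref{I1} and \eqref{J1},
\[
\|\vr\nabla\sigma\|_{3/2}\le\|\sigma\|_6\|\nabla\sigma\|_2+\|Q_1-\sigma\|_2\|\nabla\sigma\|_6+\|\vr\one_{\{\vr>1/2\}}\|_{5/3}\|\nabla\sigma\|_{15}\ls J .
\]
Thus $\mathcal G\ls\int_0^T\|\nabla G\|_3\,J\dt$. If $A\le1$, splitting the Newtonian kernel at the radii $A^{5/6}$, $1$, and $A^{-1/3}$ gives $\|G\|_\infty\la A^{1/6}$. Since $\|\nabla G\|_2^2\ls\|G\|_\infty$, interpolation with \eqref{bds} yields $\|\nabla G\|_3\la A^c$ for some $c>0$.

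For any $\alpha>0$, the contribution of the times with $A\le T^{-\alpha}$ can therefore be absorbed. The other times have measure $\la T^{2\alpha}$ by Proposition \ref{Ploc}, and $\|\nabla G\|_3J\la1$. This proves \eqref{J3}.

We shall also use its consequence
\begin{equation}\label{negl}
\frac1R\int_0^T\big(\cD_*+\cD_*^{5/6}\big)\dt\la T^{1/6-1/5}=T^{-1/30}.
\end{equation}

\subsection{Darcy's law}

\begin{Proposition}\label{Pdar}
Let $\varphi$ be smooth with $\nabla\varphi$ compactly supported, and let $\varphi_R(x)=\varphi(x/R)$. Then
\[
\Big[\int\vr\varphi_R\dx\Big]_0^T=\frac d2\int_0^T\!\!\int\sigma^2\Delta\varphi_R\dx\dt+o(1).
\]
\end{Proposition}

\begin{proof}
In this proof, $\iint$ is taken over $(0,T)\times\R^3$. Let $\vc F=\sigma\nabla\varphi_R$. By \eqref{psi1}, \eqref{psi2}, and Lemma \ref{LI},
\begin{equation}\label{F}
\|\vc F\|_{W^{1,6/5}\cap W^{1,\infty}}\ls\frac1R,\quad\|\partial_t\vc F\|_{L^{6/5}\cap L^6}\ls\frac{\cD^{1/2}}R,\quad\int(1+\vr)|\nabla\vc F|^2\dx\ls\frac J{R^2}.
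\end{equation}
Write the Helmholtz decomposition of $\vc F$ as
\[
\vc F=\nabla\Psi-\Delta\vc w,\qquad\Psi=\Delta^{-1}\Div\vc F,\qquad\Div\vc w=0 .
\]
By \eqref{F} and the standard estimates for Riesz transforms and potentials, $\vc F$ and $\vc w$ satisfy the hypotheses of Lemma \ref{Llin}(i), and $\Psi$ satisfies those of (ii), with $M\ls1/R$.

\step{Step 1: Mass flux.}
We have $\vr=\sigma-\lambda^2\Delta\sigma+(\vr-Q_1)$. Here $\|\vr-Q_1\|_{6/5}\la J^{1/2}$ by \eqref{J1}, and $\|\nabla(\vu\cdot\nabla\varphi_R)\|_2\ls\cD^{1/2}/R$. So \eqref{NS1} and \eqref{negl} give
\[
\Big[\int\vr\varphi_R\dx\Big]_0^T=\iint\vu\cdot\vc F+o(1)=\iint\nabla\vu:\nabla\vc w-\iint\Psi\Div\vu+o(1).
\]
If $\vr$ is radial, we use only radial $\varphi$; this is no restriction, since both sides of the assertion are unchanged when $\varphi$ is replaced by its spherical mean. Then $\vc F$ is a gradient and $\vc w=0$. If $\mathfrak g=0$, Lemma \ref{Llin}(i) gives $\mu(1)\iint\nabla\vu:\nabla\vc w=\iint\mathbb S_1:\nabla\vc w=o(1)$. In both cases the term with $\vc w$ is negligible.

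\step{Step 2: Entropy balance.}
By \eqref{Sig} and \eqref{J1}, $|\Sigma|\ls\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\vr^{1/2}+|\Theta|,\quad\Sigma_2=\vr\one_{\{\vr>1\}}+(\vr+\one_{\{\vt>2\}})\zeta,\qquad\|\Sigma_1\|_2\la1,\quad\|\Sigma_2\|_{6/5}\la\cD_*^{1/2}.
\]
By \eqref{F}, $\|\dot\Psi\|_6\ls\cD^{1/2}/R$.

For the $L^2$ norm, write \eqref{psit} as $\partial_t\sigma=-\Div\vc j+z$ with $\vc j=Y*(Q_1\vu)$. The function $\vr Q_1'-Q_1$ vanishes for $\vr\le1/2$. Hence \eqref{J1} gives
\[
\|\sigma\|_3\le\|Q_1\|_3\ls J^{1/3},\qquad\|\vc j\|_2\ls J^{1/3}\cD^{1/2},\qquad\|z\|_{6/5}\ls J^{1/2}\cD^{1/2}.
\]
We have $\partial_t\vc F=-\sum_i\partial_i(j_i\nabla\varphi_R)+(\vc j\cdot\nabla)\nabla\varphi_R+z\nabla\varphi_R$ and $\|\nabla^2\varphi_R\|_3\ls1/R$. Therefore
\[
\|\dot\Psi\|_2\ls\frac1R\big(\|\vc j\|_2+\|z\|_{6/5}+\|\vu\|_6\|\sigma\|_3\big)\ls\frac1R\big(\cD_*^{5/6}+\cD_*\big).
\]
By \eqref{negl}, $\iint\Sigma\dot\Psi=o(1)$, and Lemma \ref{Llin}(ii) yields
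\[
b\iint\Psi\Div\vu=\kappa_1\iint\Theta\Div\vc F+o(1).
\]

\step{Step 3: Pressure balance.}
Apply Lemma \ref{Llin}(i) to $\vc F$. The viscous term is $\ls\cD_*/R$ by \eqref{F}. By \eqref{bds}, \eqref{I1}, and \eqref{J1},
\[
\int\vr|\nabla G||\vc F|\dx\ls\frac{\|\sigma\|_\infty}R\Big(\|Q_1\|_{8/3}\|\nabla G\|_{8/5}+\|\vr\one_{\{\vr>1/2\}}\|_{3/2}\|\nabla G\|_3\Big)\la\frac{J^{5/6}}R .
\]
Finally, $|P-P'(0)\sigma|\ls|Q_1-\sigma|+Q_1^2+P\one_{\{\vr>1/2\}}$. The first two terms are $\ls J^{1/2}$ in $L^2$, and the third is $\ls J$ in $L^1$. Using \eqref{F} and \eqref{negl}, we get
\[
-b\iint\Theta\Div\vc F=P'(0)\iint\sigma\Div\vc F+o(1)=\frac{P'(0)}2\iint\sigma^2\Delta\varphi_R+o(1).
\]
Since $d=P'(0)\kappa_1/b^2$, the three steps prove the proposition.
\end{proof}

\subsection{Conclusion}

Let $\tvr(t,x)=R^3\vr(Tt,Rx)$. We first show that
\begin{equation}\label{L2}
\frac1{R^2}\int_0^T\!\!\int\sigma^2\dx\dt\le\int_0^1\!\!\int\cB^2\dx\dt+o(1).
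\end{equation}
Use $\|\sigma\|_2\le\|Q_1\|_2$, fix $k>0$, and split the integral of $Q_1^2$ into three parts.
\begin{itemize}
\item By \eqref{J1} and \eqref{J3}, the set $\{\vr>2\delta_0\}$ contributes $\la R^{-2}\delta_0^{-2/3}=T^{-4/135}$.
\item By \eqref{mid}, the set $\{kR^{-3}<\vr\le2\delta_0\}$ contributes $\ls k^{-2/3}$.
\item We have $\min\{z,k\}^2\le2\int_0^k(z-y)^+\dy\le z^2$. By \eqref{M1}, applied at the times $Tt$, the remaining set contributes at most $\int_0^1\int\cB^2\dx\dt+o(1)$.
\end{itemize}
Letting $k\to\infty$ proves \eqref{L2}.

Take for $\varphi$ a smooth, concave, non--decreasing function of $|x|^2$ that equals $|x|^2$ on the support of $\cB_1=\cB(1,\cdot)$ and is constant for large $|x|$. Then $\Delta\varphi\le6$, $\cB_1\ge k_*-\varphi/(10d)$, and $\int\vr_0\varphi_R\dx\to0$. Proposition \ref{Pdar} and \eqref{L2} give
\[
\int\tvr(1)\varphi\dx\le3d\int_0^1\!\!\int\cB^2\dx\dt+o(1)=\int\cB_1|x|^2\dx+o(1),
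\]
where the equality follows from \eqref{PME}.

Put $f=\min\{\tvr(1),k_*\}$. By \eqref{M1}, $\int f\dx=m_0+o(1)$ and $\|f\|_2^2\le\|\cB_1\|_2^2+o(1)$. Consequently,
\begin{align*}
\|f-\cB_1\|_2^2&\le2\|\cB_1\|_2^2-2\int f\Big(k_*-\frac{\varphi}{10d}\Big)\dx+o(1)\\
&\le2\|\cB_1\|_2^2-2\int\cB_1\Big(k_*-\frac{|x|^2}{10d}\Big)\dx+o(1)=o(1).
\end{align*}
The functions $\tvr(1)$ and $\cB_1$ have the same mass, and $\cB_1$ has compact support. Hence
\[
\|\vr(T)-\cB(T)\|_1=2\int\big(\cB_1-\tvr(1)\big)^+\dx\ls\|f-\cB_1\|_2=o(1).
\]
This proves Theorem \ref{T2}. $\Box$

\end{document}
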